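\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\aop}{\mathbf{a}}
\newcommand{\Cl}{\mathcal{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Wp}{\mathrm{W+}}
\newcommand{\het}{\mathrm{het}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{State discrimination by Gaussian measurements with bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two states of $m$ bosonic modes, with at most $E$ photons
per mode on average and at a fixed trace distance. We prove the
conjecture of Sabapathy and Winter that Gaussian operations with
classical feed-forward always distinguish them with a bias at least
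$e^{-Cm}$. For orthogonal states we determine the order of the optimal
exponent $C$: it equals $\log E+O(1)$ for large $E$, and it is of
order $E^{2/3}$ for small $E$. The first regime is reached by measuring
one quadrature, the second by heterodyne detection, and we construct
matching pairs of states. For measurements with nonnegative Wigner
function, the exponent is equivalent to $\frac12(3\pi E)^{2/3}$ as
$E\to0$.
\end{abstract}

\section{Introduction}

\noindent Beam splitters, squeezers and homodyne detectors are the
ordinary tools of an optics laboratory. Some pairs of orthogonal states
of light look almost identical to an observer who has only these tools,
so that a bit stored in such a pair is hidden. We study how well it
can be hidden when the energy is bounded.

\subsection{Bosonic states}

\noindent The Hilbert space of $m$ modes is
$\Hs=\bigoplus_{n\ge0}\Hs_n$, where $\Hs_n$ is the symmetric subspace
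of $(\C^m)^{\otimes n}$. We write $\Pi_n$ for the projection on $\Hs_n$,
$\Nop=\sum_n n\Pi_n$ for the photon number and
$\aop=(\aop_1,\dots,\aop_m)$ for the annihilation operators. A state is
a positive operator of trace one. The operator norm is $\|\cdot\|$ and
the Schatten norms are $\|\cdot\|_p$.

For $\alpha\in\C^m$ let
$D(\alpha)=\exp(\alpha\cdot\aop^*-\bar\alpha\cdot\aop)$, where the dot
is the bilinear product. The coherent state
$|\alpha\rangle=D(\alpha)|0\rangle$ has component
$e^{-|\alpha|^2/2}\alpha^{\otimes n}/\sqrt{n!}$ in $\Hs_n$. By $d\alpha$
we mean the Lebesgue measure divided by $\pi^m$. The characteristic,
Wigner and Husimi functions of a trace class operator $X$ are
\begin{gather*}
\chi_X(\alpha)=\tr\big(XD(\alpha)\big),\qquad
W_X(\alpha)=2^m\tr\big(XD(\alpha)(-1)^{\Nop}D(-\alpha)\big),\\
Q_X(\alpha)=\langle\alpha|X|\alpha\rangle .
\end{gather*}
We use the following standard facts \cite{CG}. The function $\chi_X$ is
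a Fourier transform of $W_X$, and
\begin{gather}
\tr(Y^*X)=\int\overline{\chi_Y}\,\chi_X\,d\alpha
=\int\overline{W_Y}\,W_X\,d\alpha,\label{eq:planch}\\
Q_X(\alpha)=2^m\int W_X(\beta)\,e^{-2|\alpha-\beta|^2}d\beta .
\label{eq:QW}
\end{gather}
A bounded operator is determined by its Husimi function. Its Wigner
function is defined as a distribution, and that of the identity is $1$.
For $|z|<1$,
\begin{equation}\label{eq:zN}
W_{z^{\Nop}}(\alpha)=(1+\kappa)^m e^{-2\kappa|\alpha|^2},\qquad
\kappa=\frac{1-z}{1+z}.
\end{equation}

Finally, let $g(E)=(E+1)\log(E+1)-E\log E$. We have
\begin{equation}\label{eq:g}
e^{-g(E)}=\max_{0<q<1}(1-q)q^{E},\qquad
g(E)=\int_E^{E+1}(1+\log x)\,dx\le1+\log\big(E+\tfrac12\big).
\end{equation}
Since $\tr q^{\Nop}=(1-q)^{-m}$, the first identity gives
$\dim\Hs_n\le e^{mg(N/m)}$ for $n\le N$.

\subsection{Discrimination model}

\noindent An observer receives one copy of $\rho_0$ or $\rho_1$, with
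equal probabilities, and performs a measurement $(M,1-M)$ taken from a
class $\mathbb M$. With $\Delta=\rho_0-\rho_1$, the smallest probability
of error is $\frac12-\frac14\|\Delta\|_{\mathbb M}$, where
\[
\|\Delta\|_{\mathbb M}=\sup_{(M,1-M)\in\mathbb M}2\,|\tr(\Delta M)| .
\]
Without restriction this is $\|\Delta\|_1$. We consider three classes.
\begin{enumerate}
\item The class $\het$: heterodyne detection of all modes, followed by
any decision rule. Here $\|\Delta\|_{\het}=\|Q_\Delta\|_{L^1}$.
\item The class $\G$ of Gaussian operations with classical feed-forward
(GOCC). The observer may add vacuum modes, apply Gaussian unitaries and
homodyne some of the modes, in several rounds, each round depending on
the earlier outcomes.
\item The class $\Wp$ of measurements such that $0\le W_M\le1$.
\end{enumerate}
By \cite[Sections III and IV]{SW},
\begin{equation}\label{eq:chain}
\|\Delta\|_{\het}\le\|\Delta\|_{\G}\le\|\Delta\|_{\Wp}
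\le\|W_\Delta\|_{L^1}.
\end{equation}
Moreover $D(\alpha)=e^{i\mathbf X}$ for a quadrature $\mathbf X$, which
is measured by homodyning each mode and adding the rescaled outcomes.
Hence
\begin{equation}\label{eq:chi}
\|\chi_\Delta\|_\infty\le\|\Delta\|_{\G}.
\end{equation}

For $E>0$ and $0<t\le1$ we work with the class
\[
\Cl_m(E,t)=\big\{\rho_0-\rho_1:\ \rho_0,\rho_1\text{ states},\
\tr(\rho_i\Nop)\le mE,\ \|\rho_0-\rho_1\|_1\ge2t\big\}.
\]
The value $t=1$ corresponds to orthogonal states. Let
$\beta_{\mathbb M}(m,E,t)$ be the infimum of $\|\Delta\|_{\mathbb M}$
on this class. The lower and upper \emph{hiding exponents} are
\[
\liminf_{m\to\infty}\frac{-\log\beta_{\mathbb M}(m,E,1)}m
\qquad\text{and}\qquad
\lim_{t\uparrow1}\limsup_{m\to\infty}
\frac{-\log\beta_{\mathbb M}(m,E,t)}m .
\]
We write $\xi_{\mathbb M}(E)$ for either of them; all our statements
hold with both definitions.

Data hiding was discovered for local measurements on bipartite systems
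\cite{TDL}, and the norms $\|\cdot\|_{\mathbb M}$ were studied in
\cite{MWW}. The best Gaussian receiver for two coherent states was found
in \cite{TS}. The closest work to ours is that of Sabapathy and Winter
\cite{SW}. For each $E>0$ they constructed random mixtures of coherent
states, with at most $E+o(1)$ photons per mode, such that
$\|\Delta\|_1\to2$ and $\|\Delta\|_{\Wp}\le2e^{-cm}$. In the other
direction they proved an exponential lower bound for the class $\Wp$,
and conjectured that a bound of the same kind holds for the class $\G$.
In our notation the conjecture reads
\begin{equation}\label{eq:conj}
\beta_{\G}(m,E,t)\ge e^{-C(E,t)\,m}\qquad\text{for all }m\ge1 .
\end{equation}
Lami \cite{Lami} showed, with even and odd thermal states, that one mode
is enough for hiding if the energy may grow. He also obtained
energy-dependent limits on hiding from local measurements. Pairs of
Gaussian states are treated in \cite{WS,TLGA}, and the estimation of
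characteristic functions from Gaussian measurements in \cite{BDLR}. To
our knowledge \eqref{eq:conj} has remained open, and the order of the
hiding exponent was known neither for $\G$ nor for $\Wp$.

\subsection{Outline of the results}

\noindent Our starting point is the work of Aubry, Butucea and Meziani
\cite{ABM} on noisy homodyne tomography. They showed that a fast
decrease of the matrix elements in the Fock basis forces a fast decrease
of the characteristic function. They used this to regularize the pattern
functions when the efficiency is at most $1/2$, where the exact ones do
not exist. We carry these two ideas over to discrimination. Since the
dependence on $m$ is the whole question here, we prove all the estimates
that we need.

In Section~\ref{sec:dec} we damp $\Delta$ into $s^{\Nop}\Delta s^{\Nop}$.
The energy constraint bounds the trace norm of this operator from below,
and the Gaussian decrease of its characteristic function bounds it from
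above.

In Section~\ref{sec:disc} we deduce \eqref{eq:conj}, with an explicit
constant (Theorem~\ref{th:conj}). This bound is poor for weak light. In
that regime we use regularized pattern functions which depend
analytically on a complex parameter, and obtain an exponent of order
$E^{2/3}$ (Theorem~\ref{th:weak}).

In Section~\ref{sec:hide} we construct orthogonal states which are
hidden with exponent
\begin{equation}\label{eq:xistar}
\xi_*(E)=\tfrac12\log(1+u^2),\qquad\text{where }u>0\text{ solves }
u-\arctan u=\pi E .
\end{equation}
Against the class $\Wp$, this is optimal for every $E$ among states
invariant under passive linear optics (Theorem~\ref{th:hide}).

Together these results give (Theorem~\ref{th:exp})
\begin{align*}
\log(\pi E)+o(1)&\le\xi_{\G}(E)\le\log(2eE)+o(1)&&(E\to\infty),\\
\tfrac12+o(1)&\le\frac{\xi_{\G}(E)}{(3\pi E)^{2/3}}\le2^{-1/3}+o(1)
&&(E\to0),
\end{align*}
and $\xi_{\Wp}(E)\sim\frac12(3\pi E)^{2/3}$ as $E\to0$. In particular,
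for weak light the exponent is much larger than the entropy
$g(E)\sim E\log(1/E)$ of a mode. We do not determine the exact value of
$\xi_{\G}(E)$: there remain an additive gap $\log(2e/\pi)<0.55$ at high
energy and a factor $2^{2/3}$ at low energy.

\section{Photon number and decrease of the characteristic function}
\label{sec:dec}

\noindent For $0<t\le1$ we put $\eta=(1-t)^{1/4}$ and
\[
E_t=\frac{16\,(t+8\eta)}{t^2\,(16-9\eta^2)}\,E .
\]
This effective energy is continuous in $t$, with $E_1=E$ and
$E_t\le21E/t^2$. The first proposition says that damping the large
photon numbers cannot erase the difference between two states of bounded
energy.

\begin{proposition}\label{prop:energy}
For all $\Delta\in\Cl_m(E,t)$ and $0<s<1$,
\[
\|s^{\Nop}\Delta s^{\Nop}\|_1\ge\frac t2\,s^{2mE_t}.
\]
\end{proposition}

\noindent The second one is a multimode counterpart of
\cite[Proposition 2]{ABM}. Its right-hand side is proportional to a
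quantity that a Gaussian observer can measure.

\begin{proposition}\label{prop:mehler}
Let $X$ be of trace class and $0<s<1$. Then
\begin{equation}\label{eq:decay}
|\chi_{s^{\Nop}Xs^{\Nop}}(\alpha)|\le\Big(\frac2{1+s^2}\Big)^m
\exp\Big(-\frac{1-s^2}{2(1+s^2)}|\alpha|^2\Big)\,\|\chi_X\|_\infty ,
\end{equation}
and consequently
\begin{equation}\label{eq:tracebound}
\|s^{\Nop}Xs^{\Nop}\|_1\le\Big(\frac2{1-s^2}\Big)^m\|\chi_X\|_\infty .
\end{equation}
\end{proposition}

\noindent Both are proved in the Appendix. We shall also need two
lemmas.

\begin{lemma}\label{lem:blocks}
Let $\Delta$ be a difference of two states. If the integers $k_j$ are
distinct and the integers $l_j$ are distinct, then
$\sum_j\|\Pi_{l_j}\Delta\Pi_{k_j}\|_1\le2$.
\end{lemma}

\begin{proof}
For a state $\rho$ put $p_n=\tr(\rho\Pi_n)$. Then
\[
\|\Pi_l\rho\Pi_k\|_1\le\|\Pi_l\rho^{1/2}\|_2\,\|\rho^{1/2}\Pi_k\|_2
=\sqrt{p_lp_k},
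\]
and $\sum_j\sqrt{p_{l_j}p_{k_j}}\le1$ by the Cauchy--Schwarz inequality.
\end{proof}

\noindent The next lemma is a form of the two-constants theorem.
Estimates for analytic functions that are small on an arc go back to
Borwein and Erd\'elyi \cite{BE}. We borrow their use in an inverse
problem from the work on population recovery \cite{DOS,PSW}, where the
exponents $1/3$ and $2/3$ also appear. Let $w(z)=(1+z)/(1-z)$, which
maps the unit disc onto the half-plane $\re w>0$.

\begin{lemma}\label{lem:harm}
Let $F(z)=\sum_nF_nz^n$ be analytic in the unit disc and continuous on
its closure, with $|F|\le A$. Let $b\ge0$, and let $\varphi\ge0$ be a
bounded even function on $\R$, nondecreasing on $[0,\infty)$. Suppose
that $|F(z)|\le Ae^{-\varphi(y)}$ whenever $w(z)=b+iy$. For $R>0$ put
\[
\mu=\frac R{b+R}\cdot\frac1\pi\int_\R\frac{\varphi(y)}{R^2+y^2}\,dy .
\]
Then, for $n\ge0$ and $0<x<\min(1,R)$,
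\[
|F_n|\le A\Big(\frac{1+x}{1-x}\Big)^ne^{-\mu x}.
\]
\end{lemma}

\begin{proof}
Regard $F$ as a function of $w$. In the half-plane $\re w>b$, the
function $\log|F/A|$ is at most the Poisson integral of $-\varphi$. The
convolution of two nonnegative even functions that are nonincreasing on
$[0,\infty)$ is largest at the origin. Applying this to
$\sup\varphi-\varphi$ and to the Poisson kernel, we get
$|F|\le Ae^{-\mu(b+R)}$ on the whole line $\re w=b+R$.

The three lines theorem gives $|F|\le Ae^{-\mu x}$ on $\re w=x$. As $F$
is bounded, the same bound holds for $\re w\ge x$. This half-plane
contains the image of the circle $|z|=(1-x)/(1+x)$, and Cauchy's
inequality concludes the proof.
\end{proof}

\section{Discrimination by homodyne and heterodyne detection}
\label{sec:disc}

\noindent We now bound $\|\Delta\|_{\mathbb M}$ from below. The classes
$\het$ and $\Wp$ can be treated together. We introduce a parameter
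$\tau\in\{\frac12,1\}$ and write
\[
\|\Delta\|_{(1)}=\|\Delta\|_{\het},\qquad
\|\Delta\|_{(1/2)}=\|\Delta\|_{\Wp}.
\]

\subsection{Pattern functions}

\noindent We say that a bounded function $f$ is a \emph{$\tau$-pattern
function} of the trace class operator $T$ if
\begin{equation}\label{eq:pattern}
Q_T(\alpha)=\tau^{-m}\int f(\beta)\,e^{-|\alpha-\beta|^2/\tau}d\beta
\qquad(\alpha\in\C^m).
\end{equation}

\begin{lemma}\label{lem:test}
If $f$ is a $\tau$-pattern function of $T$, then for every difference
$\Delta$ of two states,
\[
|\tr(\Delta T)|\le\max(\|f\|_\infty,\|T\|)\,\|\Delta\|_{(\tau)} .
\]
\end{lemma}

\begin{proof}
If $\tau=1$, the bounded operators $T$ and
$\int f(\beta)|\beta\rangle\langle\beta|\,d\beta$ have the same Husimi
function. Hence $\tr(\Delta T)=\int fQ_\Delta\,d\beta$.

If $\tau=\frac12$, then $W_T=f$ by \eqref{eq:QW}, because convolution
with a Gaussian is injective on bounded functions. Let $K$ be the
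maximum in the statement, let $|c|=1$, and put $H=(cT+\bar cT^*)/(2K)$.
Then $\|H\|\le1$ and $-1\le W_H\le1$, so that $M=(1+H)/2$ defines a
measurement of the class $\Wp$. We have
$2\tr(\Delta M)=\re(c\tr(\Delta T))/K$, and it remains to choose $c$.
\end{proof}

\noindent Heterodyne detection adds as much noise as homodyne detection
with efficiency $1/2$, and even the projection on the vacuum has no
$1$-pattern function. As in \cite{ABM}, we therefore replace the
operator $O$ to be measured by a regularized one. Ours is a power series
$T_z$ with $T_0=O$.

\begin{proposition}\label{prop:pattern}
Let $1\le N\le m/4$, $\nu=N/m$ and $k+l\le2N$. Let $O:\Hs_l\to\Hs_k$
satisfy $\|O\|\le1$. There are operators $O_j:\Hs_{l+j}\to\Hs_{k+j}$,
$j\ge0$, with
\[
O_0=O,\qquad\|O_j\|\le\binom{N+j}j ,
\]
such that $T_z=\sum_jz^jO_j$, $|z|<1$, has the following property. If
$\zeta=1-\tau(1-z)$ satisfies $|\zeta|\ge\frac12$ and
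$\re(1/\zeta)\ge1+8\nu$, then $T_z$ has a $\tau$-pattern function $f$
with
\[
\|f\|_\infty\le|\zeta|^{-m}e^{4mg(\nu)} .
\]
\end{proposition}

\subsection{Discrimination bounds}

\noindent The pattern functions of Proposition~\ref{prop:pattern} are
of moderate size only for $z$ close to $1$, whereas we are interested in
$z=0$. The next proposition passes from one to the other. Put
\[
\Lambda_\tau(E)=\Big(\frac{3\pi\tau E}{\sqrt2}\Big)^{2/3},
\]
so that $\Lambda_{1/2}(E)=\frac12(3\pi E)^{2/3}$ and
$\Lambda_1(E)=2^{-1/3}(3\pi E)^{2/3}$.

\begin{proposition}\label{prop:block}
For every $\theta>1$ there are positive constants $\nu_0$, $N_0$ and $c$,
depending only on $\theta$, with the following property. If
$N_0\le N\le\nu_0m$ and $\Delta$ is a difference of two states such that
\[
\|\Delta\|_{(\tau)}\le\exp\big(-\theta^2m\Lambda_\tau(N/m)\big),
\]
then $\|\Pi_l\Delta\Pi_k\|_1\le e^{-cN}$ whenever $k+l\le2N$.
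\end{proposition}

\noindent The proofs of Propositions~\ref{prop:pattern}
and~\ref{prop:block} are in the Appendix. Theorem~\ref{th:conj} below
holds at any energy and proves \eqref{eq:conj}. Theorem~\ref{th:weak}
improves on it for weak light.

\begin{theorem}\label{th:conj}
For all $m\ge1$, $E>0$, $0<t\le1$ and $\Delta\in\Cl_m(E,t)$,
\[
\|\Delta\|_{\G}\ \ge\ \|\chi_\Delta\|_\infty\ \ge\
\frac t2\,2^{-m}e^{-mg(E_t)}\ \ge\ \frac t2\,\big(e(2E_t+1)\big)^{-m}.
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:chi}. Propositions~\ref{prop:energy}
and~\ref{prop:mehler} give
\[
\|\chi_\Delta\|_\infty\ge\frac t2\,2^{-m}\big((1-s^2)s^{2E_t}\big)^m .
\]
We maximize over $q=s^2$ and use \eqref{eq:g}.
\end{proof}

\begin{theorem}\label{th:weak}
For every $\theta>1$ there is $E_0>0$ such that, if $E_t\le E_0$ and
$m\ge m_0(\theta,E,t)$, then every $\Delta\in\Cl_m(E,t)$ satisfies
\[
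\|\Delta\|_{(\tau)}\ge\exp\big(-\theta^3m\Lambda_\tau(E_t)\big),
\qquad\tau\in\{\tfrac12,1\}.
\]
\end{theorem}

\begin{proof}
Take $E_0=\nu_0/(2\theta)$ and $N=\lceil\theta E_tm\rceil$. For large $m$
we have $N_0\le N\le\nu_0m$ and
$\Lambda_\tau(N/m)\le\theta\Lambda_\tau(E_t)$. If the claimed inequality
fails, Proposition~\ref{prop:block} applies.

Let $s=e^{-x}$ with $x=m^{-1/2}$. We split $s^{\Nop}\Delta s^{\Nop}$
into the blocks with $k+l\le2N$ and the others. Lemma~\ref{lem:blocks},
applied to each set $k+l=n$ with $n>2N$, gives
\[
\|s^{\Nop}\Delta s^{\Nop}\|_1\le(2N+1)^2e^{-cN}+2\sum_{n>2N}e^{-xn}
\le(2N+1)^2e^{-cN}+2\sqrt m\,e^{-2\theta E_t\sqrt m}.
\]
By Proposition~\ref{prop:energy}, the left-hand side is at least
$\frac t2e^{-2E_t\sqrt m}$. This is impossible for large $m$.
\end{proof}

\section{Hiding states}
\label{sec:hide}

\subsection{Invariant states}

\noindent Let $\sigma_n=\Pi_n/\dim\Hs_n$. We call \emph{invariant} the
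mixtures of the $\sigma_n$; they are unchanged by passive linear optics.
The difference of two such states is $\sum_n\delta_n\sigma_n$, and it is
described by the generating function $\delta(z)=\sum_n\delta_nz^n$.

The even and odd thermal states of \cite{Lami} are of this kind. On $m$
modes they give the exponent $\log(1+2E)$, which is not optimal. We were
led to look for better states by an analogy with the Cohn--Elkies linear
program for sphere packings. Its asymptotics, conjectured in
\cite{ACHLT} and obtained in \cite{OAI} by means of harmonic measure,
improve on the Gaussian by the same ratio $\pi/2$ that appears here at
high energy. No result of these papers is used.

\begin{lemma}\label{lem:wigner}
Let $\delta(z)=\sum_n\delta_nz^n$ be entire, $X=\sum_n\delta_n\sigma_n$,
and
\[
V(u)=(1+iu)^{-m}\,\delta\Big(\frac{1-iu}{1+iu}\Big),\qquad u\in\R .
\]
Then $\|W_X\|_{L^1}\le\|V\|_{L^2(\R)}+\|V'\|_{L^2(\R)}$.
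\end{lemma}

\begin{proof}
The one-mode Fock state $|n\rangle$ has Wigner function
$2(-1)^nL_n(4|\alpha|^2)e^{-2|\alpha|^2}$. Expanding the Laguerre
polynomial shows that its $L^1$ norm is at most
$\sum_k\binom nk2^k=3^n$. Thus $\|W_{\sigma_n}\|_{L^1}\le3^n$, and $W_X$
is integrable.

By invariance, $W_X$ depends only on $y=2|\alpha|^2$. Let $v(y)$ be the
density of the image of the measure $W_X\,d\alpha$ under this map, so
that $\|v\|_{L^1}=\|W_X\|_{L^1}$. By \eqref{eq:planch} and
\eqref{eq:zN},
\[
\int_0^\infty e^{-\kappa y}v(y)\,dy
=(1+\kappa)^{-m}\delta\Big(\frac{1-\kappa}{1+\kappa}\Big)
\qquad(\re\kappa>0).
\]
By continuity, $V$ is the Fourier transform of $v$. We conclude with
$\|v\|_{L^1}\le\sqrt\pi\,\|(1+y^2)^{1/2}v\|_{L^2}$ and Plancherel's
formula.
\end{proof}

\noindent The inverse function of $\xi_*$ is
\begin{equation}\label{eq:Estar}
E_*(\xi)=\frac1{2\pi}\int_\R\Big(\xi-\tfrac12\log(1+u^2)\Big)_+du
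=\frac{u_\xi-\arctan u_\xi}\pi,\qquad u_\xi=\sqrt{e^{2\xi}-1}.
\end{equation}
Our generating function will be essentially a power of the function
given by the next proposition, which is proved in the Appendix.

\begin{proposition}\label{prop:outer}
Let $\xi>0$ and $E>E_*(\xi)$. There are an entire function $h$ with real
Taylor coefficients and numbers $x>0$, $0<E'<E$ such that $h(-1)=1$ and
\begin{align*}
&|h(z)|\le1,\qquad\tfrac12|1+z|\,|h(z)|\le e^{-\xi}&&\text{for }|z|=1,\\
&|h(z)|\le e^{xE'}&&\text{for }|z|=e^x .
\end{align*}
\end{proposition}

\begin{theorem}\label{th:hide}
Let $E>0$ and $\xi>0$.
\begin{itemize}
\item If $\xi<\xi_*(E)$, then for all large $m$ there are two orthogonal
invariant states, with mean photon numbers at most $mE$, such that
$\|W_\Delta\|_{L^1}\le e^{-m\xi}$.
\item If $\xi>\xi_*(E)$, then for all large $m$ any two such states
satisfy $\|\Delta\|_{\Wp}>e^{-m\xi}$.
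\end{itemize}
\end{theorem}

\begin{proof}
For the first assertion it is enough to obtain the bound
$Cme^{-m\xi}$, with $C$ independent of $m$, since $\xi$ can be slightly
increased. Take $h$ from Proposition~\ref{prop:outer} and put
\[
\delta(z)=\frac{1-z}2\,h(z)^m=\sum_n\delta_nz^n .
\]
The $\delta_n$ are real, $\delta(1)=0$ and $\delta(-1)=1$. Their positive
and negative parts $\delta_n^\pm$ therefore have a common sum
$Z\ge\frac12$. The states
\[
\rho_0=Z^{-1}\sum_n\delta_n^+\sigma_n,\qquad
\rho_1=Z^{-1}\sum_n\delta_n^-\sigma_n
\]
are orthogonal. Cauchy's inequality on $|z|=e^x$ gives
$|\delta_n|\le e^{x(1+mE'-n)}$. If $E'<E''<E$, it follows that
$\sum_{n>mE''}n|\delta_n|\to0$. Both mean photon numbers are thus at
most $mE''+o(1)$, which is less than $mE$ for large $m$.

Now let $z=(1-iu)/(1+iu)$, so that $(1+z)/2=1/(1+iu)$. The function of
Lemma~\ref{lem:wigner} is $V=\frac{1-z}2G^m$, where $G(u)=h(z)/(1+iu)$.
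We have $|G|\le e^{-\xi}$, $|dz/du|\le2$ and
$|G|+|G'|\le C(1+u^2)^{-1/2}$. Hence
\[
|V|+|V'|\le Cm\,e^{-(m-1)\xi}(1+u^2)^{-1/2},
\]
and Lemma~\ref{lem:wigner} gives the required bound.

For the second assertion, write $\Delta=\sum_n\delta_n\sigma_n$. Then
$\sum_n|\delta_n|=2$ and $\sum_nn|\delta_n|\le2mE$. Suppose that
$\|\Delta\|_{\Wp}\le e^{-m\xi}$. Lemma~\ref{lem:test} with $T=z^{\Nop}$,
together with \eqref{eq:zN}, gives
$|\delta(z)|\le|1+1/w(z)|^me^{-m\xi}$ in the disc. So
Lemma~\ref{lem:harm} applies with $A=2$, $b=0$ and
\[
\varphi(y)=m\Big(\xi-\tfrac12\log(1+y^{-2})\Big)_+ .
\]
As $R\downarrow0$, the change of variable $u=1/y$ shows that
$\mu/m\to2E_*(\xi)>2E$. We fix $R$ and $\theta>1$ such that
$\mu\ge2\theta^3mE$, and then $x$ so small that
$\log\frac{1+x}{1-x}\le2\theta x$. For $n\le\theta mE$ we obtain
$|\delta_n|\le2e^{-2\theta^2(\theta-1)xmE}$. On the other hand
$\sum_{n\le\theta mE}|\delta_n|\ge2-2/\theta$ by Markov's inequality.
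These two bounds are incompatible for large $m$.
\end{proof}

\subsection{Hiding exponents}

\begin{theorem}\label{th:exp}
For every $E>0$,
\begin{equation}\label{eq:sandwich}
\xi_*(E)\le\xi_{\Wp}(E)\le\xi_{\G}(E)\le g(E)+\log2 .
\end{equation}
Moreover:
\begin{itemize}
\item As $E\to\infty$, both $\xi_{\Wp}(E)$ and $\xi_{\G}(E)$ lie between
$\log(\pi E)+o(1)$ and $\log(2eE)+o(1)$.
\item As $E\to0$, we have $\xi_{\Wp}(E)\sim\frac12(3\pi E)^{2/3}$ and
\[
\big(\tfrac12+o(1)\big)(3\pi E)^{2/3}\le\xi_{\G}(E)\le\xi_{\het}(E)
\le\big(2^{-1/3}+o(1)\big)(3\pi E)^{2/3}.
\]
\item There is an absolute constant $C$ such that, for every $E>0$,
\[
C^{-1}(E^{2/3}+E)\le\xi_{\het}(E)\le C(E^{2/3}+E).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The inequalities \eqref{eq:sandwich} follow from Theorem~\ref{th:hide},
\eqref{eq:chain} and Theorem~\ref{th:conj}, since $E_t\to E$ as
$t\uparrow1$. In \eqref{eq:xistar} we have $u\sim\pi E$ as $E\to\infty$,
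and $u^3\sim3\pi E$ as $E\to0$. Therefore $\xi_*(E)=\log(\pi E)+o(1)$ in
the first case and $\xi_*(E)\sim\Lambda_{1/2}(E)$ in the second. With
\eqref{eq:g} and Theorem~\ref{th:weak}, this proves the first two items.

For the third, take $E_0$ from Theorem~\ref{th:weak} with $\theta=2$, and
let $K=\lceil E_t/E_0\rceil$. Appending $(K-1)m$ vacuum modes maps
$\Cl_m(E,t)$ into $\Cl_{Km}(E/K,t)$ and does not change
$\|\Delta\|_{\het}$. For large $m$ we get
\[
-m^{-1}\log\beta_{\het}(m,E,t)\le8K\Lambda_1(E_t/K)
\le C(E_t^{2/3}+E_t).
\]
For the lower bound we use $\xi_{\het}\ge\xi_*$ when $E\le1$. When
$E\ge1$, consider the orthogonal states proportional to
$|\alpha\rangle\pm|-\alpha\rangle$, with $|\alpha|^2=mE-1$. Their mean
photon numbers are at most $|\alpha|^2\coth|\alpha|^2\le mE$ for large
$m$. Since
$\int|\langle\beta|\alpha\rangle\langle-\alpha|\beta\rangle|\,d\beta
=e^{-|\alpha|^2}$, they satisfy $\|\Delta\|_{\het}\le Ce^{-|\alpha|^2}$.
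Thus $\xi_{\het}(E)\ge E$.
\end{proof}

\noindent The constant in \eqref{eq:conj} must depend on $t$. Indeed, if
the states of Theorem~\ref{th:hide} at energy $E/t$ are mixed with the
vacuum, with weights $t$ and $1-t$, their difference belongs to
$\Cl_m(E,t)$ and is hidden with any exponent below $\xi_*(E/t)$.

Theorem~\ref{th:conj} also gives the right order for a fixed number of
modes. Let $E\ge2$, let $\gamma$ be the thermal state with $E/2$ photons
per mode, and put $P=(-1)^{\Nop}$ and $c=\tr(\gamma P)=(E+1)^{-m}$. The
even and odd thermal states $\gamma(1\pm P)/(1\pm c)$ have mean photon
numbers at most $\frac56mE$, and their difference is
$2(\gamma P-c\gamma)/(1-c^2)$. By \eqref{eq:zN}, $W_{\gamma P}$ is
positive, with integral $c$. Hence, for all $m\ge1$ and $E\ge2$,
\[
\tfrac12\big(e(2E+1)\big)^{-m}\le\beta_{\G}(m,E,1)
\le\tfrac92(E+1)^{-m}.
\]

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:energy}}

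\noindent By continuity we may suppose that $t<1$. Put
$\psi(x)=\|e^{-x\Nop}\Delta e^{-x\Nop}\|_1$ and $t'=\psi(0)/2\ge t$. The
function $\psi$ is nonincreasing. It is also log-convex. To see this,
apply the three lines theorem to
$w\mapsto\tr(Ye^{-w\Nop}\Delta e^{-w\Nop})$ with $\|Y\|\le1$; the modulus
of this function is at most $\psi(\re w)$.

We first bound $\psi$ at the point $x_0=y/(mE)$, where $y=t^2\eta^2/32$.
Let $S$ be a selfadjoint unitary such that $S\Delta=|\Delta|$, and put
$S_0=S$, $S_1=-S$ and $B=1-e^{-x_0\Nop}$. Then
\[
\psi(x_0)\ge\sum_{i=0,1}\tr\big(\rho_i(1-B)S_i(1-B)\big),
\]
and
\[
(1-B)S_i(1-B)=S_i-2B+BS_iB+B(1-S_i)+(1-S_i)B .
\]
We have $BS_iB\ge-B^2$ and $B^2\le x_0\Nop$. We also have
$2B+B^2\le2x_0\Nop$, because for $b(v)=1-e^{-v}$ the derivative of
$2b+b^2$ is $2(1-b^2)\le2$. Finally
\[
\sum_i\tr(\rho_iS_i)=2t',\qquad\sum_i\tr\big(\rho_i(1-S_i)^2\big)=4(1-t').
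\]
Bounding the last two terms of the expansion by the Cauchy--Schwarz
inequality, we obtain
\[
\psi(x_0)\ge2t'-4y-4\sqrt{2y(1-t')}\ge2t'(1-\varepsilon),
\]
where
\[
\varepsilon=\frac{2y+2\sqrt{2y(1-t)}}t
=\frac{t\eta^2}{16}+\frac{\eta^3}2\le\frac{9\eta^2}{16}.
\]
For $x\le x_0$ this gives $\psi(x)\ge\frac78t$. For $x\ge x_0$,
log-convexity gives
\[
\psi(x)\ge2t'(1-\varepsilon)^{x/x_0}
\ge2t\exp\Big(-2xmE\,\frac{\varepsilon}{2y(1-\varepsilon)}\Big)
\ge2t\,e^{-2xmE_t},
\]
since $\varepsilon/(2y)=(t+8\eta)/t^2$. The proposition follows with
$s=e^{-x}$.

\subsection{Proof of Proposition~\ref{prop:mehler}}

\noindent By \eqref{eq:planch},
\[
\chi_{s^{\Nop}Xs^{\Nop}}(\alpha)=\int K(\alpha,\beta)\chi_X(\beta)\,d\beta,
\qquad
K(\alpha,\beta)=\tr\big(s^{\Nop}D(\alpha)s^{\Nop}D(-\beta)\big).
\]
We compute $K$ by normal ordering, with the help of the identities
\[
s^{\Nop}e^{u\cdot\aop^*}=e^{su\cdot\aop^*}s^{\Nop},\qquad
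\tr\big(q^{\Nop}e^{u\cdot\aop^*}e^{v\cdot\aop}\big)
=(1-q)^{-m}e^{q\,u\cdot v/(1-q)} .
\]
The result is Mehler's kernel
\[
K(\alpha,\beta)=(1-s^2)^{-m}\exp\Big(-\frac{(1+s^2)(|\alpha|^2+|\beta|^2)
-4s\re(\alpha\cdot\bar\beta)}{2(1-s^2)}\Big).
\]
It is positive, and its integral in $\beta$ is the factor in front of
$\|\chi_X\|_\infty$ in \eqref{eq:decay}. This proves \eqref{eq:decay}.

Now let $Y=s^{\Nop/2}Xs^{\Nop/2}$. We apply \eqref{eq:decay} with
$\sqrt s$ in place of $s$, square and integrate. This gives
$\|Y\|_2\le2^m(1-s^2)^{-m/2}\|\chi_X\|_\infty$. By H\"older's inequality,
\[
\|s^{\Nop}Xs^{\Nop}\|_1\le\|s^{\Nop/2}\|_4^2\,\|Y\|_2
=(1-s^2)^{-m/2}\|Y\|_2 ,
\]
which proves \eqref{eq:tracebound}.

\subsection{Proof of Proposition~\ref{prop:pattern}}

\noindent We view $\Hs_{l+j}$ as a subspace of
$\Hs_l\otimes(\C^m)^{\otimes j}$. Let $O_j$ be the operator $O\otimes1$
restricted to $\Hs_{l+j}$, followed by the orthogonal projection on
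$\Hs_{k+j}$, and multiplied by
$\binom{k+j}j^{1/2}\binom{l+j}j^{1/2}$. Since
$(1+k/i)(1+l/i)\le(1+N/i)^2$ for $1\le i\le j$, we have
$\|O_j\|\le\binom{N+j}j$. The dimensions of the $\Hs_n$ grow
polynomially in $n$, so $T_z$ is of trace class for $|z|<1$.

With multi-indices $a,b$ labelling the Fock basis, put
\[
p(u,v)=\sum_{|a|=k,\ |b|=l}\langle a|O|b\rangle\frac{u^av^b}{\sqrt{a!\,b!}} .
\]
The expression of coherent states given in the introduction shows that
$Q_{O_j}(\alpha)=e^{-|\alpha|^2}p(\bar\alpha,\alpha)|\alpha|^{2j}/j!$.
Therefore
\[
Q_{T_z}(\alpha)=p(\bar\alpha,\alpha)\,e^{-(1-z)|\alpha|^2}.
\]

Let $\lambda=1/\zeta$ and
$\Gamma_\beta(u,v)=\exp\big(-\lambda(\beta+u)\cdot(\bar\beta+v)\big)$,
and define
\[
f_0(\beta)=\lambda^me^{|\beta|^2}\,
\big[p(-\partial_u,-\partial_v)\Gamma_\beta\big](0,0).
\]
We start from the Gaussian integral
$\lambda^m\int e^{-\lambda|\beta|^2+\bar\alpha\cdot\beta
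+\alpha\cdot\bar\beta}d\beta=e^{\zeta|\alpha|^2}$. Integration by parts
gives
\[
\int f_0(\beta)e^{-|\alpha-\beta|^2}d\beta
=p(\bar\alpha,\alpha)\,e^{-(1-\zeta)|\alpha|^2}.
\]
As $p$ is homogeneous and $1-\zeta=\tau(1-z)$, the function
$f(\beta)=\tau^{(k+l)/2}f_0(\beta/\sqrt\tau)$ satisfies
\eqref{eq:pattern} for $T_z$. It remains to bound $f_0$.

The monomials are orthogonal for the Gaussian measure, so that
\[
\big[p(\partial_u,\partial_v)\Gamma_\beta\big](0,0)
=\nu^{-(k+l)/2}\iint p(\bar u,\bar v)\,
\Gamma_\beta(\sqrt\nu\,u,\sqrt\nu\,v)\,e^{-|u|^2-|v|^2}du\,dv ,
\]
and $\iint|p(\bar u,\bar v)|^2e^{-|u|^2-|v|^2}du\,dv=\|O\|_2^2$. Since
$|\lambda|\le2$, we have
$|2\lambda\nu\,u\cdot v|\le2\nu(|u|^2+|v|^2)$. The remaining Gaussian
integrals in $u$ and $v$ then separate, and $1-2\nu\ge\frac12$ gives
\[
\iint|\Gamma_\beta(\sqrt\nu\,u,\sqrt\nu\,v)|^2e^{-|u|^2-|v|^2}du\,dv
\le(1-2\nu)^{-2m}e^{(16\nu-2\re\lambda)|\beta|^2}.
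\]
By the Cauchy--Schwarz inequality,
\[
|f_0(\beta)|\le|\lambda|^m\,\nu^{-N}(1-2\nu)^{-m}\|O\|_2\,
e^{(1+8\nu-\re\lambda)|\beta|^2}.
\]
The last factor is at most $1$ by hypothesis. The rank of $O$ is at most
$\dim\Hs_{\min(k,l)}$, so $\|O\|_2\le e^{mg(\nu)/2}$. Finally
$\nu^{-N}\le e^{mg(\nu)}$ and
$(1-2\nu)^{-m}\le e^{4\nu m}\le e^{2mg(\nu)}$, because $g(\nu)\ge2\nu$
for $\nu\le\frac14$. This proves the proposition.

\subsection{Proof of Proposition~\ref{prop:block}}

\noindent Put $\nu=N/m$ and $\xi=\theta\Lambda_\tau(\nu)$. We shall
decrease $\nu_0$ several times, in a way that depends only on $\theta$.
Choose $O:\Hs_l\to\Hs_k$ with $\|O\|\le1$ and
$\tr(\Delta O)=\|\Pi_l\Delta\Pi_k\|_1$. Let $O_j$ and $T_z$ be given by
Proposition~\ref{prop:pattern}, and put $c_j=\tr(\Delta O_j)$. We have to
bound $c_0$.

Let $r=1-32\nu$ and
\[
\Phi(z)=\sum_{j\ge0}\binom{N+j}j^{-1}c_j\,r^jz^{N+j}.
\]
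By Lemma~\ref{lem:blocks}, $\sum_j\binom{N+j}j^{-1}|c_j|\le2$. Hence
$\Phi$ is analytic for $|z|<1/r$, and $|\Phi|\le2$ on the closed unit
disc. Moreover
\[
\Phi^{(N)}(z)=N!\,\tr(\Delta T_{rz}).
\]

\subparagraph{The derivative is small near $z=1$.}
Put $\zeta_0(z)=1-\tau(1-z)$ and $b=2\tau-1$. Then
\begin{equation}\label{eq:zeta0}
\frac1{\zeta_0(z)}=1+\frac{2\tau}{w(z)-b}.
\end{equation}
Let $\mathcal D$ be the closed disc with diameter $[1-1/\tau,1]$. It
corresponds to $\re w\ge b$, and $\zeta_0$ maps it onto the disc with
diameter $[0,1]$.

Let $z\in\mathcal D$ with $|z-1|\le\frac1{10}$, and put
$\zeta=\zeta_0(rz)=\zeta_0(z)-32\nu\tau z$. For small $\nu$, the numbers
$z$, $\zeta_0=\zeta_0(z)$ and $\zeta$ lie in the closed unit disc and
within $\frac15$ of $1$. This implies $\re(z/(\zeta\zeta_0))\ge\frac12$,
whence
\[
\re\frac1\zeta=\re\frac1{\zeta_0}+32\nu\tau\re\frac z{\zeta\zeta_0}
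\ge1+8\nu .
\]
We also have $|\zeta|\ge(1-36\nu)|\zeta_0|$ and
$\|T_{rz}\|\le(32\nu)^{-N-1}\le e^{2mg(\nu)}$.
Proposition~\ref{prop:pattern} and Lemma~\ref{lem:test} now give
\begin{equation}\label{eq:small}
|\tr(\Delta T_{rz})|\le|\zeta_0(z)|^{-m}e^{40mg(\nu)}\|\Delta\|_{(\tau)}
\le|\zeta_0(z)|^{-m}e^{-m\xi}.
\end{equation}
The last step holds for small $\nu$, because
$g(\nu)=o(\Lambda_\tau(\nu))$.

\subparagraph{Integration.}
Let $P(z)=\sum_{n<N}P_nz^n$ be the Taylor polynomial of $\Phi$ at the
point $1$, of degree less than $N$. Put $F=\Phi-P$ and
$A=2+\sum_n|P_n|$, so that $|F|\le A$ on the unit disc. By Taylor's
formula,
\[
F(z)=N\int_1^z(z-v)^{N-1}\tr(\Delta T_{rv})\,dv .
\]
Let $y_1=\tau\sqrt{2/\xi}$, which is at least $20$ for small $\nu$.
Suppose that $w(z)=b+iy$ with $|y|\ge y_1$. Then $z$ is on the boundary
of $\mathcal D$ and $|z-1|\le2/|y|\le\frac1{10}$, so \eqref{eq:small}
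holds along the segment $[1,z]$.

The image of this segment under $\zeta_0$ is a chord of the circle with
diameter $[0,1]$. It is perpendicular to $[0,\zeta_0(z)]$, so that
$|\zeta_0(v)|\ge|\zeta_0(z)|$ on the segment. With \eqref{eq:zeta0} we
find
\[
|F(z)|\le e^{-m\xi}(1+4\tau^2/y^2)^{m/2}\le e^{-m(\xi-2\tau^2/y^2)}.
\]
Thus $F$ satisfies the hypotheses of Lemma~\ref{lem:harm} with
$\varphi(y)=m(\xi-2\tau^2/y^2)_+$.

\subparagraph{Extraction of the coefficient.}
The function $\varphi$ vanishes for $|y|\le y_1$, and
\[
\frac1\pi\int_\R\frac{\varphi(y)}{y^2}\,dy=\frac{4m\xi}{3\pi y_1}
=\frac{2\sqrt2}{3\pi\tau}\,m\,\xi^{3/2}=2\theta^{3/2}N .
\]
We take $R=\sqrt{y_1}$ in Lemma~\ref{lem:harm}. Since $y_1\to\infty$ as
$\nu\to0$, we have for small $\nu$
\[
\mu\ge\frac R{1+R}\cdot\frac{2\theta^{3/2}N}{1+1/y_1}\ge2\theta N .
\]
Choose $x\in(0,1)$, depending only on $\theta$, such that
$\log\frac{1+x}{1-x}\le(1+\theta)x$, and let $c=(\theta-1)x/2$. The lemma
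gives
\[
|F_n|\le Ae^{-2cN}\qquad(0\le n\le N).
\]
The function $\Phi$ vanishes to order at least $N$ at the origin. Hence
$F_n=-P_n$ for $n<N$, and $F_N=c_0$. Summing over $n<N$ gives
$A-2\le NAe^{-2cN}$. If $N_0$ is large enough this forces $A\le4$, and
then $|c_0|\le4e^{-2cN}\le e^{-cN}$.

\subsection{Proof of Proposition~\ref{prop:outer}}

\noindent Consider the continuous, even and $2\pi$-periodic function
\[
q(\omega)=\frac{\big(\xi+\log|\cos(\omega/2)|\big)_+}{\cos^2(\omega/2)},
\]
which vanishes near $\omega=\pi$. By \eqref{eq:Estar} and the change of
variable $u=\tan(\omega/2)$, we have
$\frac1{4\pi}\int_{-\pi}^\pi q=E_*(\xi)<E$. By the Weierstrass theorem
there is a real even trigonometric polynomial
$p(\omega)=\sum_jp_je^{ij\omega}$ such that $p>q$ and $p_0/2<E$.

The Fourier coefficients of $\cos^2(\omega/2)p(\omega)$ are the real
numbers $d_j=(p_{j-1}+2p_j+p_{j+1})/4$. We put
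\[
h(z)=\exp\Big(-d_0-2\sum_{j\ge1}d_jz^j\Big).
\]
Then $|h(e^{i\omega})|=\exp(-\cos^2(\omega/2)p(\omega))$. It follows that
$h(-1)=1$ and that $|h|<1$ at all other points of the unit circle. Since
$p>q$, we also have $|\cos(\omega/2)|\,|h(e^{i\omega})|\le e^{-\xi}$.

At $z=-1$,
\[
\frac{zh'(z)}{h(z)}=-2\sum_{j\ge1}(-1)^jj\,d_j=\frac{p_0}2 ,
\]
because the coefficient of each $p_j$ with $j\ge1$ cancels. Choose
$p_0/2<E'<E$. Uniformly in $\omega$, as $x\downarrow0$,
\[
\log|h(e^{x+i\omega})|=\log|h(e^{i\omega})|
+x\re\frac{e^{i\omega}h'(e^{i\omega})}{h(e^{i\omega})}+O(x^2).
\]
In a small neighbourhood of $\omega=\pi$, the first term is nonpositive
and the coefficient of $x$ is at most a constant smaller than $E'$.
Outside this neighbourhood, the first term is at most a negative
constant. For $x$ small enough the sum is therefore at most $xE'$ for
all $\omega$, which completes the proof.

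\begin{thebibliography}{99}

\bibitem{ACHLT}
N.~Afkhami-Jeddi, H.~Cohn, T.~Hartman, D.~de Laat, and A.~Tajdini.
\newblock High-dimensional sphere packing and the modular bootstrap.
\newblock {\em J. High Energy Phys.}, 2020(12):066, 2020.

\bibitem{ABM}
J.~M. Aubry, C.~Butucea, and K.~Meziani.
\newblock State estimation in quantum homodyne tomography with noisy data.
\newblock {\em Inverse Problems}, 25:015003, 2009.

\bibitem{BDLR}
S.~Becker, N.~Datta, L.~Lami, and C.~Rouz\'e.
\newblock Classical shadow tomography for continuous variables quantum
systems.
\newblock arXiv:2211.07578, 2022.

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi.
\newblock Littlewood-type problems on subarcs of the unit circle.
\newblock {\em Indiana Univ. Math. J.}, 46:1323--1346, 1997.

\bibitem{CG}
K.~E. Cahill and R.~J. Glauber.
\newblock Ordered expansions in boson amplitude operators; Density
operators and quasiprobability distributions.
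\newblock {\em Phys. Rev.}, 177:1857--1881 and 1882--1902, 1969.

\bibitem{DOS}
A.~De, R.~O'Donnell, and R.~A. Servedio.
\newblock Sharp bounds for population recovery.
\newblock {\em Theory of Computing}, 16, 2020.

\bibitem{Lami}
L.~Lami.
\newblock Quantum data hiding with continuous-variable systems.
\newblock {\em Phys. Rev. A}, 104:052428, 2021.

\bibitem{MWW}
W.~Matthews, S.~Wehner, and A.~Winter.
\newblock Distinguishability of quantum states under restricted families
of measurements with an application to quantum data hiding.
\newblock {\em Comm. Math. Phys.}, 291:813--843, 2009.

\bibitem{OAI}
OpenAI.
\newblock Ten advances in mathematics and theoretical computer science.
\newblock Preprint, 2026.

\bibitem{PSW}
Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu.
\newblock Sample complexity of population recovery.
\newblock In {\em Proc. Conference on Learning Theory}, 2017.

\bibitem{SW}
K.~K. Sabapathy and A.~Winter.
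\newblock Bosonic data hiding: power of linear vs non-linear optics.
\newblock arXiv:2102.01622, 2021.

\bibitem{TS}
M.~Takeoka and M.~Sasaki.
\newblock Discrimination of the binary coherent signal: Gaussian-operation
limit and simple non-Gaussian near-optimal receivers.
\newblock {\em Phys. Rev. A}, 78:022320, 2008.

\bibitem{TDL}
B.~M. Terhal, D.~P. DiVincenzo, and D.~W. Leung.
\newblock Hiding bits in Bell states.
\newblock {\em Phys. Rev. Lett.}, 86:5807--5810, 2001.

\bibitem{TLGA}
L.~Turner, L.~Lami, M.~Gu\c{t}\u{a}, and G.~Adesso.
\newblock Optimal discrimination of Gaussian states by Gaussian
measurements.
\newblock arXiv:2603.12182, 2026.

\bibitem{WS}
Y.~Wang and G.~Smith.
\newblock Gaussian quantum data hiding.
\newblock Preprint, 2025.

\end{thebibliography}
\end{document}
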